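# Synchronization of Chaos in Large Networks: the Exact Stability Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical chaotic oscillators on an undirected network synchronize locally once the coupling strength times the spectral gap exceeds a threshold. We determine how large a perturbation of each node this synchronization can withstand. In a network of $N$ nodes, orthogonality of the Laplacian modes guarantees a tolerance of order $N^{-1/2}$. We prove that the worst case is $N^{-\theta}$ with $\theta<1/2$, and that this exponent is exact for every $C^2$ node dynamics. Although the Laplacian spectrum is real, $\theta$ is determined by the master stability function at complex arguments. For identity coupling, $\theta=\frac12\big(1-\sqrt{1-\Lambda/\gamma}\big)$, where $\Lambda$ is the largest Lyapunov exponent of the attractor and $\gamma$ is the coupling strength times the spectral gap.

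**Keywords:** synchronization; networks; stability radius; master stability function; spectral gap

## 1. Introduction

Diffusive interaction can make chaotic oscillators follow one common orbit. In a laser array or a population of cells, every element is perturbed and every element should remain in step. The natural measure of synchronization is then the largest error over the nodes.

The main theorem of Eroglu, Lamb and Pereira [1, Theorem 3] concerns undirected networks with a positive definite coupling matrix $H$. It gives a constant $\Gamma$ such that, when $\alpha\lambda_2>\Gamma$, nearby nodes converge to each other exponentially fast. Here $\alpha$ is the coupling strength and $\lambda_2$ is the spectral gap. The theorem does not say how the meaning of "nearby", or the constant in the exponential estimate, depends on the number of nodes $N$.

In the more general theory of Pereira, Eldering, Rasmussen and Veneziani [2], the constant involves the condition number of the Laplacian eigenvectors in the maximum norm. For undirected networks one can use the Euclidean norm instead. This gives a tolerance of order $N^{-1/2}$ per node and a constant of order $N^{1/2}$. We know of no better bound for all networks under a local stability hypothesis.

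We replace $1/2$ by the optimal exponent $\theta$. It is always smaller than $1/2$, and for positive definite $H$ it tends to zero as the coupling grows. It is positive whenever the attractor has a positive Lyapunov exponent. We also allow $H$ to be semidefinite, and we work down to the threshold given by the master stability function.

Section 2 sets up the model and Section 3 states the results. Section 4 proves stability and Section 5 proves that the exponent cannot be lowered. Section 6 discusses permanent loss of synchronization.

## 2. Synchronization in complex networks

We consider
$$
\dot x_i=f(x_i)-\alpha\sum_{j=1}^N L_{ij}Hx_j,\qquad x_i\in\mathbb R^m. \tag{1}
$$
The matrix $L$ is the Laplacian of a connected undirected network with nonnegative weights $A_{ij}$, and its eigenvalues are $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$. The matrix $H\ne0$ is symmetric and positive semidefinite. The field $f$ is $C^2$, and its flow $\varphi_t$ has a compact, invariant, asymptotically stable set $K$. We put $M=\max_K\|Df\|$.

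We fix $\gamma>0$ and call the pair $(L,\alpha)$ *admissible* if $\alpha\lambda_2\ge\gamma$.

### 2.1 The master stability function

For $z\in\mathbb C$ and $x\in K$, let $\Phi_z(t,x)$ be the fundamental matrix of
$$
\dot\xi=[Df(\varphi_tx)-zH]\xi .
$$
Let $P$ be the orthogonal projection onto $\ker H$. Let $\Phi_\infty$ solve $\dot\Phi=P\,Df(\varphi_tx)P\,\Phi$ with $\Phi(0)=P$. For $z\in\mathbb C\cup\{\infty\}$ define
$$
\Lambda(z)=\lim_{t\to\infty}\frac1t\log\max_{x\in K}\|\Phi_z(t,x)\| .
$$
The limit exists by subadditivity. This is the master stability function of Pecora and Carroll [3], maximized over all invariant measures on $K$ as in [4]. If $H$ is positive definite, then $\Lambda(\infty)=-\infty$.

Our only stability assumption is
$$
\Lambda(\kappa)<0\quad\text{for all }\kappa\in[\gamma,\infty]. \tag{S}
$$
At finite $\kappa$ this is necessary for uniform exponential synchronization, as two nodes with $\alpha\lambda_2=\kappa$ show. For positive definite $H$ and $\operatorname{Re}z\ge0$ we have
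$$
\Lambda(z)\le M-\lambda_{\min}(H)\operatorname{Re}z. \tag{2}
$$
So (S) follows from the condition $\gamma>\Gamma=M/\lambda_{\min}(H)$ of [1].

### 2.2 A family of regions

For $0<q\le1/2$ put $c=1-2q$ and
$$
\Omega_q=\{\kappa(1-w^2):\ \kappa\ge\gamma,\ |\operatorname{Re}w|\le c\}.
$$
Thus $\Omega_{1/2}=[\gamma,\infty)$. For $q<1/2$, the points with $\kappa=\gamma$ fill the parabola
$$
\operatorname{Re}z\ge\gamma(1-c^2)+\frac{(\operatorname{Im}z)^2}{4c^2\gamma},
$$
and $\Omega_q$ is the union of its dilates by factors at least one. Its boundary is an arc of the parabola, continued by the two tangent lines that pass through the origin. Hence $\Omega_q$ is closed and convex, and its supporting half-planes are exactly
$$
\operatorname{Re}z-\tau\operatorname{Im}z\ \ge\ \gamma(1-k^2),\qquad\text{for real }\tau\text{ with } k^2:=c^2(1+\tau^2)\le1. \tag{3}
$$

The leftmost point of $\Omega_q$ is $4q(1-q)\gamma$. As $q$ decreases to $0$, the regions grow and exhaust the open right half-plane. If $q'<q$, then $\Omega_q$ lies in the interior of $\Omega_{q'}$ and has a smaller opening angle. Therefore
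$$
\operatorname{dist}(z,\Omega_q)\ge \mathrm{const}\cdot(1+|z|)\quad\text{on }\partial\Omega_{q'}. \tag{4}
$$

**Definition 1 (Size exponent).**
$$
\theta=\inf\{q\in(0,1/2]:\ \Lambda(z)<0\text{ for all }z\in\Omega_q\}.
$$

## 3. Stability of synchronized solutions

Write $\bar x$ for the mean of the $x_i$, and set $u_i=x_i-\bar x$, $U=(u_1,\dots,u_N)$ and $\|U\|_p=(\sum_i|u_i|^p)^{1/p}$.

**Theorem 1 (Stability).** *Assume (S). Then $\theta<1/2$. If $2\le p<1/\theta$, the supremum of $\Lambda$ over $\Omega_{1/p}\cup\{\infty\}$ is negative. For every $\eta>0$ below its modulus there are $\delta,C>0$, independent of the network, with the following property.*

*On every admissible network, each solution with $\operatorname{dist}(\bar x(0),K)\le\delta$ and $\|U(0)\|_p\le\delta$ exists for all $t\ge0$ and satisfies*
$$
\|U(t)\|_p\le Ce^{-\eta t}\|U(0)\|_p .
$$
*In particular, if all nodes start within $\frac12\delta N^{-1/p}$ of one point of $K$, then*
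$$
\max_{i,j}|x_i(t)-x_j(t)|\le 2CN^{1/p}e^{-\eta t}\max_{i,j}|x_i(0)-x_j(0)| .
$$

The case $p=2$ is the usual Euclidean estimate. The range of $p$ is optimal, as the next result shows.

**Theorem 2 (Sharpness).** *Assume (S) and let $0<q<\theta$. There is $\varepsilon_0>0$ such that, for every large $T$, there is an admissible unweighted simple network with the following properties. Its size satisfies $\log N=\mathrm{const}\cdot T+O(1)$, with a positive constant. It has a solution whose nodes all start within $N^{-q}$ of one point of $K$, and for which*
$$
\max_{i,j}|x_i(T)-x_j(T)|\ge\varepsilon_0 .
$$

No hyperbolicity of $K$ is assumed. The two theorems can be combined in a single formula.

**Definition 2 (Stability radius).** Let $R_\varepsilon(N)$ be the supremum of the numbers $r$ with the following property. On every admissible network with at most $N$ nodes, every solution whose nodes start within $r$ of one point of $K$ synchronizes, and $\max_{i,j}|x_i(t)-x_j(t)|<\varepsilon$ for all $t\ge0$.

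**Corollary 3.** *Assume (S). Then*
$$
\lim_{\varepsilon\to0}\ \liminf_{N\to\infty}\frac{-\log R_\varepsilon(N)}{\log N}
=\lim_{\varepsilon\to0}\ \limsup_{N\to\infty}\frac{-\log R_\varepsilon(N)}{\log N}=\theta .
$$
*Moreover:*

*(a) If $H=I$ and $0\le\Lambda(0)<\gamma$, then $\theta=\frac12\big(1-\sqrt{1-\Lambda(0)/\gamma}\big)$.*

*(b) If $H$ is positive definite and $\gamma>\Gamma$, then $\theta\le\frac12\big(1-\sqrt{1-\Gamma/\gamma}\big)\le\Gamma/(2\gamma)$.*

*(c) If $\Lambda(0)>0$, then $\theta>0$.*

*Proof.* The formula follows from Theorems 1 and 2, because $R_\varepsilon(N)$ is nonincreasing in $N$ and at most $\varepsilon$. For $H=I$ we have $\Lambda(z)=\Lambda(0)-\operatorname{Re}z$, so (a) follows by solving $4q(1-q)\gamma=\Lambda(0)$. Part (b) follows in the same way from (2). Part (c) is proved in Step 1 of Section 5. $\square$

### 3.1 Which networks are the most fragile

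For $H=I$, twice the critical coupling gives $\theta\approx0.146$, and ten times the critical coupling gives $\theta\approx0.026$. With a million nodes, $N^{-\theta}$ is about $0.13$ and $0.70$ respectively, while $N^{-1/2}=0.001$.

The networks that attain the exponent are chains of cliques whose sizes grow by a factor close to one. Every link is symmetric. Even so, each node has more links towards the larger cliques than towards the smaller ones. A perturbation therefore travels towards the small end and is amplified on the way. This drift is the reason why complex values of $\Lambda$ matter in an undirected network.

### 3.2 Historical notes

Global synchronization is known under stronger Lyapunov-type conditions [5,6]. Those results concern eventual convergence, and Theorem 2 shows that they do not exclude bursts of order one. Regions of attraction for a given network can be estimated by optimization [7].

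Long transients in directed networks have been related to Jordan blocks [8,9]. Amplification along a chain is the convective instability of [10], and it reflects the pseudospectra of Toeplitz matrices [11]. Our nonlinear step corrects an approximate growing solution, in the manner of Grenier [12].

Parabolic $L^p$ spectra are familiar from hyperbolic geometry [13]. The sector containing $\Omega_{1/p}$ is that of Liskevich and Perelmuter [14]; see also [15]. Inequality (7) below strengthens their two-point inequality, and for $\tau=0$ it reduces to the Stroock–Varopoulos inequality. The idea of applying the Poincaré inequality to $|u|^{p/2}$ and controlling the remainder by a weaker norm appears in Cattiaux, Guillin and Roberto [16].

## 4. Proof of the stable synchronization

We prove Theorem 1 in five steps. No constant depends on the network.

**Step 1: Uniform decay of the modes.** For $\operatorname{Re}z\ge0$ we have $\|\Phi_z(t,x)\|\le e^{Mt}$. Let $h_0$ be the smallest positive eigenvalue of $H$. For $\operatorname{Re}z>0$, variation of constants gives
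$$
\|(I-P)\Phi_z(t,x)\|\le e^{-h_0t\operatorname{Re}z}+\frac{Me^{Mt}}{h_0\operatorname{Re}z}.
$$
The difference $X=P\Phi_z-\Phi_\infty$ solves $\dot X=P\,Df\,P\,X+P\,Df\,(I-P)\Phi_z$ with $X(0)=0$. Integrating this equation, we obtain
$$
\|\Phi_z(t,x)-\Phi_\infty(t,x)\|\le \frac{Ce^{2Mt}}{\operatorname{Re}z},\qquad t\ge1. \tag{5}
$$
So for $t\ge1$, the function $z\mapsto\max_x\|\Phi_z(t,x)\|$ is continuous on each of the compact sets $\Omega_q\cup\{\infty\}$.

Suppose that $\Lambda<-\eta\le0$ on $\Omega_q\cup\{\infty\}$. We claim that there are $q'<q$ and $\eta'>\eta$ with
$$
\|\Phi_z(t,x)\|\le Ce^{-\eta't}\quad\text{for } z\in\Omega_{q'}\cup\{\infty\},\ x\in K,\ t\ge0. \tag{6}
$$
Indeed, for each point of $\Omega_q\cup\{\infty\}$ there is a time $t\ge1$ at which $\max_x\|\Phi_z(t,x)\|<\frac12e^{-\eta t}$. This persists in a neighbourhood of the point, relative to $\Omega_{q/2}\cup\{\infty\}$. The cocycle property then gives a decay rate greater than $\eta$ in that neighbourhood. Finitely many such neighbourhoods cover $\Omega_q\cup\{\infty\}$. They also cover $\Omega_{q'}\cup\{\infty\}$ when $q'$ is close to $q$, which proves the claim.

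Taking $\eta=0$ shows that $\theta<1/2$ and that the supremum in the theorem is negative. From now on $q=1/p$ and $\eta$ is as in the theorem.

**Step 2: An inequality for one link.** For $a\in\mathbb C$ write $a^\sharp=|a|^{p-2}\bar a$. With $c=1-2/p$, and $\tau,k$ as in (3), we claim that
$$
\operatorname{Re}\big[(1+i\tau)(a-b)(a^\sharp-b^\sharp)\big]\ge(1-k^2)\big(|a|^{p/2}-|b|^{p/2}\big)^2 . \tag{7}
$$
By continuity and homogeneity we may assume $|a|^p=e^t$ and $|b|^p=e^{-t}$. With $\phi=\arg(a\bar b)$,
$$
(a-b)(a^\sharp-b^\sharp)=2\cosh t-2\cosh(ct-i\phi).
$$
Put $h=\cosh t-1$. Comparing power series gives $\cosh ct\le1+c^2h$, and so $\sinh^2ct\le2c^2h+c^4h^2$. By Cauchy–Schwarz and $c^2\le k^2$,
$$
\begin{aligned}
\operatorname{Re}[(1+i\tau)\cosh(ct-i\phi)]&=\cosh ct\cos\phi+\tau\sinh ct\sin\phi\\
&\le\sqrt{1+(1+\tau^2)\sinh^2ct}\ \le\ 1+k^2h .
\end{aligned}
$$
The left side of (7) is therefore at least $2(1-k^2)h$, which equals the right side.

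**Step 3: The resolvent of the Laplacian.** Let $z\notin\Omega_{1/p}$ and $d=\operatorname{dist}(z,\Omega_{1/p})$. We claim that, on complex vectors with zero mean,
$$
\|(\alpha L-z)^{-1}\|_{p\to p}\le\frac1d+\frac{\gamma}{d^2}. \tag{8}
$$
For $p=2$ this follows from the spectral theorem, so let $p>2$. In this step $\langle\cdot\rangle$ is the average over the nodes, and all norms are taken with respect to this average. This does not change operator norms.

Let $u\ne0$ have zero mean, and put $F=(\alpha L-z)u$ and $w=|u|^{p/2}$. Choose $\tau$ so that (3) is the supporting half-plane at the point nearest to $z$. Then
$$
\gamma(1-k^2)-\operatorname{Re}[(1+i\tau)z]=d\sqrt{1+\tau^2}.
$$
Summing (7) over the links with weights $A_{ij}$, and using $\alpha\lambda_2\ge\gamma$, we find
$$
\operatorname{Re}\big[(1+i\tau)\langle u^\sharp\,\alpha Lu\rangle\big]\ge(1-k^2)\langle w\,\alpha Lw\rangle\ge\gamma(1-k^2)\big(\|u\|_p^p-\|u\|_{p/2}^p\big).
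$$
Substitute $\alpha Lu=F+zu$ and apply Hölder's inequality. This gives
$$
d\,\|u\|_p^p\le\|F\|_p\|u\|_p^{p-1}+\gamma\|u\|_{p/2}^p .
$$
By interpolation, $\|u\|_{p/2}\le\|u\|_1^{1/(p-1)}\|u\|_p^{(p-2)/(p-1)}$. Since $[\gamma,\infty)\subset\Omega_{1/p}$, the spectral theorem gives
$$
\|u\|_1\le\|u\|_2\le\|F\|_2/d\le\|F\|_p/d .
$$
Hence the number $y=\|F\|_p/(d\|u\|_p)$ satisfies $1\le y+(\gamma/d)\,y^{p/(p-1)}$. Either $y\ge1$, or $1\le(1+\gamma/d)y$. In both cases (8) follows.

**Step 4: The transversal variational equation.** Let $\Psi(t,x)$ be the evolution operator of
$$
\dot U=[I\otimes Df(\varphi_tx)-\alpha L\otimes H]U
$$
on vectors with zero mean. On the eigenspace of $\lambda_j$ it acts as $\Phi_{\alpha\lambda_j}$. The function $\Phi_z-\Phi_\infty$ is entire in $z$, and it is $O(1/|z|)$ on $\Omega_{q'}$ by (5). Cauchy's formula therefore gives, for $t\ge1$,
$$
\Psi=I\otimes\Phi_\infty+\frac1{2\pi i}\int_{\partial\Omega_{q'}}(z-\alpha L)^{-1}\otimes(\Phi_z-\Phi_\infty)\,dz .
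$$
By (4) and (8), the resolvent has norm at most $C/(1+|z|)$ on the contour. We use (6) where $|z|\le e^{(2M+\eta')t}$, and (5) on the rest of the contour. The result is
$$
\|\Psi(t,x)\|_{p\to p}\le C(1+t)e^{-\eta't}.
$$
Fix $T\ge1$ so that $\|\Psi(T,x)\|_{p\to p}\le\frac12e^{-\eta T}$ for all $x\in K$ and all admissible networks.

**Step 5: Nonlinearities.** Put $B_i=\int_0^1Df(\bar x+\sigma u_i)\,d\sigma$. Let $\Pi$ subtract the mean, so that $\|\Pi\|_{p\to p}\le2$. Equation (1) becomes
$$
\dot{\bar x}=f(\bar x)+\frac1N\sum_iB_iu_i,\qquad \dot U=\Pi\operatorname{diag}(B_i)U-\alpha(L\otimes H)U .
$$
In an orthonormal eigenbasis of $H$, the semigroup $e^{-t\alpha L\otimes H}$ acts on each coordinate by a doubly stochastic matrix. Its norm is therefore bounded in terms of $m$ alone.

Variation of constants and Gronwall's inequality now give a constant $C_T\ge1$ with the following property. Suppose that, for some $x\in K$ and some time interval starting at $t_0$ of length at most $T$,
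$$
\max_i\|B_i(t)-Df(\varphi_{t-t_0}x)\|\le\omega\le1. \tag{9}
$$
Then, on that interval,
$$
\|U(t)\|_p\le C_T\|U(t_0)\|_p,\qquad\|U(t)-\Psi(t-t_0,x)U(t_0)\|_p\le C_T\,\omega\|U(t_0)\|_p .
$$
We take $\omega=e^{-\eta T}/(2C_T)$.

By the converse Lyapunov theorem [17], $K$ has arbitrarily small compact neighbourhoods $W$ on whose boundary $f$ points strictly inwards. While $\|U\|_p\le\delta_1$ and $\bar x\in W$, each $|u_i|$ is at most $\delta_1$ and the forcing of $\bar x$ is $O(\delta_1)$. We can therefore choose $W$, and then $\delta_1$, so that two things hold as long as $\|U\|_p\le\delta_1$. The mean cannot leave $W$, and (9) is satisfied with $x$ a point of $K$ nearest to $\bar x(t_0)$.

Take $\delta<\delta_1/C_T$ so small that the $\delta$-neighbourhood of $K$ lies in $W$. By induction over intervals of length $T$, the norm $\|U\|_p$ never reaches $\delta_1$, and it contracts by the factor $e^{-\eta T}$ over each interval. This proves the $p$-norm estimate. The last assertion follows from $\max_i|u_i|\le\|U\|_p\le N^{1/p}\max_i|u_i|$. $\square$

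## 5. Proof of sharpness

We prove Theorem 2 in five steps. Constants $C$ may depend on every parameter except $T$ and the amplitude $a$ introduced in Step 5.

**Step 1: An unstable wave.** Fix $q<q_1<q_2<\theta$. By Definition 1 there is $z_0\in\Omega_{q_2}$ with $\Lambda(z_0)\ge0$. After increasing the parameter $\kappa$ slightly, we can write $z_0=\kappa(1-w_1^2)$ with $\kappa>\gamma$ and $|\operatorname{Re}w_1|<1-2q_1$.

For $b>0$ define
$$
r_\pm=\frac{\kappa\,e^{\pm b/2}}{2\cosh(b/2)-2},\qquad Z(\rho)=r_++r_--r_+\rho-r_-/\rho .
$$
Then $(\sqrt{r_+}-\sqrt{r_-})^2=\kappa$, and
$$
Z\big(e^{b(w-1)/2}\big)=\kappa\,\frac{\cosh(b/2)-\cosh(bw/2)}{\cosh(b/2)-1}\longrightarrow\kappa(1-w^2)\quad\text{as }b\to0,
$$
locally uniformly in $w$.

The map $Z$ sends the circle $|\rho|=e^{-\beta}$ onto an ellipse. Let $E_\beta$ be the filled ellipse. For $\beta\le b/2$ it is the image of the strip $|\operatorname{Re}w|\le1-2\beta/b$. As $\beta$ increases to $b/2$, these ellipses shrink to a segment in $[\kappa,\infty)$. By Hurwitz's theorem we can fix $b$ so small that $z_0\in E_{bq_1}$.

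For real $\beta$ put
$$
g(\beta)=\lim_{t\to\infty}\frac1t\log\max\{\|\Phi_z(t,x)\|:x\in K,\ z\in\partial E_\beta\}.
$$
By the maximum principle, $\partial E_\beta$ may be replaced by $E_\beta$. By Hadamard's three circles theorem, the finite function $g$ is convex, and hence continuous.

We have $g(bq_1)\ge\Lambda(z_0)\ge0$, while $g(b/2)<0$ by (6). So $g$ is positive and has negative slopes to the left of $bq_1$. Fix a point $\beta\in(bq,bq_1)$ at which $g$ is differentiable, and set
$$
\chi=g(\beta)>0,\qquad v=-g'(\beta)>0 .
$$

The function $g$ also proves Corollary 3(c). For any $b>0$ and $\kappa>\gamma$ we have $Z(1)=0$, so $g(0)\ge\Lambda(0)>0$. By continuity, $g(\beta')>0$ for some small $\beta'>0$. Fact A of the Appendix then gives $z\in\partial E_{\beta'}$ with $\Lambda(z)>0$. Since $\operatorname{Re}z>0$, this point lies in one of the regions of Section 2.2, and so $\theta>0$.

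**Step 2: The reference orbit.** Apply Fact A to the flow $(x,z)\mapsto(\varphi_tx,z)$ on $K\times\partial E_\beta$. An ergodic measure for this flow is carried by a single value of $z$. We obtain $z\in\partial E_\beta$ and an ergodic measure on $K$ for which $\Phi_z$ has top exponent $\chi$.

Choose an orbit $s(t)$ in $K$ to which Fact B applies for both $\Phi_z$ and $\Phi_0$. The first cocycle provides a solution of $\dot\xi=[Df(s(t))-zH]\xi$ with
$$
|\xi(t)|\le C_\varepsilon e^{(\chi-\varepsilon)t}\quad\text{for all }t\le0,\ \varepsilon>0. \tag{10}
$$
Multiplying by a complex constant, we arrange that $|\operatorname{Re}\xi(0)|=1$.

For $\Phi_0$, let $e_j(t)$ be the basis of solutions in Fact B, with exponents $\chi_j$ and dual basis $e_j^*(t)$. On $[-T,0]$ define
$$
(GF)(t)=\sum_je_j(t)\int_{t_j}^te_j^*(\tau)F(\tau)\,d\tau,
$$
where $t_j=-T$ if $\chi_j\le0$ and $t_j=0$ otherwise. Then $u=GF$ solves $\dot u=Df(s)u+F$. Since $\chi_j(t-\tau)\le0$ in every integral,
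$$
\sup|GF|\le e^{o(T)}\sup|F| . \tag{11}
$$
This operator will keep the network close to the reference orbit, in spite of the sensitivity to initial conditions.

**Step 3: The network.** Since $\beta>bq$, we can fix $\sigma\in(0,v)$ with
$$
c_0:=\beta(v-\sigma)>q\,[\,b(v+\sigma)+3\sigma\,]. \tag{12}
$$
Put $n=\lceil(v+\sigma)T\rceil$ and $Q=\lceil e^{\sigma T}\rceil$. For $0\le k\le n$ let
$$
j_k=\lfloor\log_2(Q^2e^{bk})\rfloor,\qquad \ell_k=\lfloor2^{-j_k}Q^3e^{bk}\rfloor\in[Q,2Q),\qquad N_k=\ell_k2^{j_k}.
$$
Layer $k$ is a clique with $N_k=Q^3e^{bk}(1+O(1/Q))$ nodes. Thus $\log N=[b(v+\sigma)+3\sigma]T+O(1)$.

The numbers $D_k^-=\ell_k\lfloor Q^2/\ell_k\rfloor$ and $D_k^+=D_k^-N_{k+1}/N_k$ are integers, and $D_k^+\le N_{k+1}$. Number the nodes of each layer from zero. Join node $i$ of layer $k$ to the nodes $iD_k^+,\dots,(i+1)D_k^+-1$ of layer $k+1$, taken modulo $N_{k+1}$. Each node of layer $k+1$ then has exactly $D_k^-$ neighbours in layer $k$.

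Set $\alpha=r_-/Q^2$. States that are constant on each layer form an invariant subspace, on which (1) reads
$$
\dot x_k=f(x_k)+r_k^+H(x_{k+1}-x_k)+r_k^-H(x_{k-1}-x_k).
$$
Here $r_0^-=r_n^+=0$, and all other rates satisfy $r_k^\pm=r_\pm+O(1/Q)$. The differences $y_k=x_k-x_{k+1}$, for $0\le k<n$, obey
$$
\dot y_k=f(x_k)-f(x_{k+1})-H(\tilde Jy)_k,
$$
$$
(\tilde Jy)_k=(r_k^++r_{k+1}^-)y_k-r_{k+1}^+y_{k+1}-r_k^-y_{k-1},
$$
with $y_{-1}=y_n=0$. The entries of $\tilde J$ differ by $O(1/Q)$ from those of the Toeplitz matrix
$$
(Jy)_k=(r_++r_-)y_k-r_+y_{k+1}-r_-y_{k-1}.
$$

We check that the network is admissible for large $T$. On vectors constant on the layers, the nonzero eigenvalues of $\alpha L$ are those of $\tilde J$. After a diagonal similarity that makes $\tilde J$ symmetric, Gershgorin's theorem bounds them below by $\kappa-O(1/Q)>\gamma$. On the orthogonal complement, the cliques alone give the lower bound $\alpha\min_kN_k$, which tends to infinity.

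**Step 4: A linear wave packet.** Write $|y|_{\beta'}^2=\sum_ke^{2\beta'k}|y_k|^2$, and let $\mathcal U(t,\tau)$ be the evolution operator of
$$
\dot y_k=Df(s(t))y_k-H(Jy)_k. \tag{13}
$$
Let $0<\beta'<b/2$. By Parseval's identity, the numerical range of $J$ in the norm $|\cdot|_{\beta'}$ lies in $E_{\beta'}$. So the resolvent of $J$ at a point outside $E_{\beta'}$ is bounded by the inverse of the distance to $E_{\beta'}$. Cauchy's formula on a slightly larger ellipse, together with the continuity of $g$, gives for each $\varepsilon>0$
$$
|\mathcal U(t,\tau)|_{\beta'}\le Ce^{(g(\beta')+\varepsilon)(t-\tau)},\qquad t\ge\tau, \tag{14}
$$
uniformly in $n$.

Put $\omega=\frac12\min(\chi,c_0,\sigma)$. For $h>0$ write $g_\pm=g(\beta\pm h)$ and $\varepsilon=h\sigma/8$. Since $g'(\beta)=-v$, we can fix $h$ so small that $\beta\pm h\in(0,b/2)$ and
$$
g_+\le\chi-h(v-\sigma/2),\qquad g_-\le\chi+h(v+\sigma/2), \tag{15}
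$$
$$
g_+\ge\omega,\qquad g_++\omega>g_-+\varepsilon,\qquad h(v+\sigma)\le\beta\sigma. \tag{16}
$$

Write $z=Z(\rho)$ with $|\rho|=e^{-\beta}$. The other root of this equation is $\tilde\rho=e^{-b}/\rho$, and $|\tilde\rho|<|\rho|$. The sequence
$$
\psi_k=\frac{\rho^{k+1}-\tilde\rho^{\,k+1}}{\rho-\tilde\rho}
$$
satisfies $\psi_{-1}=0$, $\psi_0=1$ and $|\psi_k|\le Ce^{-\beta k}$. The wave $W_k(t)=\psi_k\xi(t)$ solves (13), except for a forcing term $r_+\psi_nH\xi(t)$ in the last equation.

We cut off the part of the wave near the small end. Let $Y$ solve (13) on $[-T,0]$, with $Y_k(-T)=W_k(-T)$ for $k\ge(v-\sigma)T$ and $Y_k(-T)=0$ otherwise. Then
$$
\sum_k|Y_k(-T)|\le Ce^{-c_0T}. \tag{17}
$$
We have $W-Y=V^1+V^2$, where $V^1$ is the evolution of the removed initial data and $V^2$ is the response to the forcing. By (10), (14) and (15),
$$
|V^1(t)|_{\beta+h}\le Ce^{(g_++\varepsilon)(t+T)}\,e^{h(v-\sigma)T}\,e^{-(\chi-\varepsilon)T}\le Ce^{-h\sigma T/4}e^{g_+t},
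$$
$$
|V^2(t)|_{\beta-h}\le Ce^{-hn}\int_{-T}^te^{(g_-+\varepsilon)(t-\tau)}e^{(\chi-\varepsilon)\tau}\,d\tau\le Ce^{-h\sigma T/4}e^{g_+t}.
$$
From now on $\|\cdot\|$ denotes $|\cdot|_{\beta-h}$. Since $g_+\le\chi-\varepsilon$, we also have $\|W(t)\|\le Ce^{g_+t}$. Hence
$$
\|Y(t)\|\le Ce^{g_+t},\qquad Y_0(0)=\xi(0)+o(1)\quad\text{as }T\to\infty. \tag{18}
$$

**Step 5: Nonlinearities.** Put $u=x_n-s$, so that $x_k=s+u+\sum_{j\ge k}y_j$ and $|x_k-s|\le|u|+C\|y\|$. The equations for the layers become
$$
\dot u=Df(s)u+F(u,y),\qquad\dot y_k=Df(s)y_k-H(Jy)_k+R_k(u,y).
$$
The coupling term in $F$ is $r_n^-Hy_{n-1}$, and $(\beta-h)n\ge\beta vT$ by (16). Since $f$ is $C^2$, for bounded $|u|$ and $\|y\|$ we have
$$
|F|\le C|u|^2+Ce^{-\beta vT}\|y\|,\qquad\|R\|\le C\big(|u|+\|y\|+1/Q\big)\|y\| .
$$

For $0<a\le1$, let $\mathcal S$ be the closed convex set of continuous real pairs $(u,y)$ on $[-T,0]$ with
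$$
|u(t)|\le e^{-c_0T},\qquad\|y(t)-a\operatorname{Re}Y(t)\|\le\tfrac a2e^{g_+t}.
$$
Consider the map
$$
(u,y)\longmapsto\Big(GF,\ \ a\operatorname{Re}Y(t)+\int_{-T}^t\mathcal U(t,\tau)R(\tau)\,d\tau\Big).
$$
By (11), its first component is at most $e^{o(T)}(e^{-2c_0T}+e^{-\beta vT})$. This is below $e^{-c_0T}$ for large $T$, because $c_0<\beta v$.

For the second component, note that on $\mathcal S$
$$
\|y(\tau)\|\le Cae^{g_+\tau}\le Cae^{\omega\tau},\qquad|u(\tau)|+1/Q\le2e^{-2\omega T}\le2e^{-\omega T}e^{\omega\tau}.
$$
Thus $\|R(\tau)\|\le Ca(a+e^{-\omega T})e^{(g_++\omega)\tau}$. By (14) and (16), the integral has norm at most $Ca(a+e^{-\omega T})e^{(g_++\omega)t}$.

Fix $a$ small. For all large $T$ the map then sends $\mathcal S$ into itself. It is continuous, and its image is equicontinuous. Schauder's theorem gives a fixed point, which is a solution of (1).

At time $-T$, the estimates (17) and (12) give $|x_k-s|\le Ce^{-c_0T}\le N^{-q}$ for every $k$. At time $0$, (18) gives $|x_0-x_1|\ge a(1-o(1))-a/2\ge a/4$. Shifting time by $T$ proves the theorem with $\varepsilon_0=a/4$. $\square$

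## 6. Permanent loss of synchronization

Theorem 2 produces a burst of order one for every $f$. Whether the network recovers afterwards depends on the nonlinearity. The next example shows that it may fail to recover. So $\theta$ is also the best exponent that $\Lambda$ can guarantee for the basin of attraction itself.

**Proposition 4.** *Let $0<\Lambda_0<\gamma$ and $0<q<\frac12(1-\sqrt{1-\Lambda_0/\gamma})$. There is a smooth scalar field $f$ with global attractor $K$ and $\Lambda(0)=\Lambda_0$ that has the following property for $H=1$. On arbitrarily large admissible simple networks, some solution starts within $N^{-q}$ of a point of $K$ and never synchronizes.*

*Proof.* Choose $b,\kappa,\beta$ as in Step 1 of Section 5 for $\Lambda(z)=\Lambda_0-\operatorname{Re}z$. Then $g(\beta)=\Lambda_0-Z(e^{-\beta})>0$, so we can fix $\mu$ with $Z(e^{-\beta})<\mu<\Lambda_0$.

Take $f$ odd, positive on $(0,3)$ and negative on $(3,\infty)$, with
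$$
f'(0)=\Lambda_0,\qquad f'(3)<0,\qquad f(x)\ge\Lambda_0x\ \text{ on }[0,2],\qquad f(2)>3(r_++r_-).
$$
Then $K=[-3,3]$. Its only ergodic measures sit at the three equilibria, so $\Lambda(0)=\Lambda_0$ by Fact A.

Glue two copies of the network of Step 3 along layer $n$. On layerwise constant vectors that are even under exchange of the copies, this only increases a diagonal entry of $\tilde J$. On odd ones, $\alpha L$ acts as the coupling matrix $\mathcal M$ of the layers $0,\dots,n-1$ with $x_n=0$. Since $r_+-\sqrt{r_+r_-}\ge\kappa$, the same Gershgorin argument bounds the eigenvalues of $\mathcal M$ below by $\kappa-O(1/Q)$. The glued network is therefore admissible.

Start with the value $\delta=N^{-q}$ on the first copy, $-\delta$ on the second, and $0$ on the shared layer. The solution stays odd, and it stays in $[0,3]$ on the first copy. By the choice of $f(2)$, a layer that reaches $2$ never falls below $2$, and its mirror layer stays at or below $-2$. It remains to show that some layer reaches $2$.

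Suppose that none does. Then $\dot x\ge(\Lambda_0-\mathcal M)x$ componentwise. The vector $X=\int_0^\infty e^{-(\Lambda_0-\mu)t}x(t)\,dt$ therefore satisfies
$$
(\mathcal M-\mu)X\ge\delta\mathbf 1,\qquad X\le\frac{2}{\Lambda_0-\mu}\mathbf 1 .
$$
Put $\phi_k=e^{-\beta k}-\nu e^{-(b-\beta)k}$, where $\nu=(e^\beta-1)/(e^{b-\beta}-1)\in(0,1)$. Then $\phi_{-1}=\phi_0$, and $\phi_k$ is comparable to $e^{-\beta k}$. For $0\le k<n$ and large $T$,
$$
r_k^+(\phi_k-\phi_{k+1})+r_k^-(\phi_k-\phi_{k-1})=\big(Z(e^{-\beta})+O(1/Q)\big)\phi_k\le\mu\phi_k .
$$
It follows that $(\mathcal M-\mu)(\phi-\phi_n\mathbf 1)\le\mu\phi_n\mathbf 1$.

The matrix $\mathcal M-\mu$ has nonpositive off-diagonal entries and positive spectrum, so its inverse has nonnegative entries. Hence
$$
X_0\ge\delta\,\frac{\phi_0-\phi_n}{\mu\phi_n}\ge\mathrm{const}\cdot N^{-q}e^{\beta n}.
$$
By (12) the right side tends to infinity with $T$. This contradicts the upper bound on $X$. $\square$

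### 6.1 Extensions

The exponent $\theta$ describes the worst admissible network, and a particular network may tolerate more. Two settings are not covered here. The first is a master stability function that is negative only on a bounded interval, where the sharp region should also depend on $\lambda_N$. The second is directed coupling, where the summation over symmetric links in Step 3 of Section 4 is not available.

## Appendix. Lyapunov exponents

We use two standard results on continuous invertible linear cocycles over a continuous flow on a compact metric space.

**Fact A** [18,19]. The uniform growth rate $\lim_{t\to\infty}t^{-1}\log\max_x\|\Phi(t,x)\|$ is the maximum of the top Lyapunov exponents of the ergodic invariant measures. In particular, this maximum is attained.

**Fact B** (Oseledets; see [20]). Fix an ergodic invariant measure, with Lyapunov exponents $\chi_j$ listed with multiplicity. Along almost every orbit there is a basis of solutions $e_j(t)$, with dual basis $e_j^*(t)$, such that
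$$
|e_j(t)|=e^{\chi_jt+o(|t|)},\qquad|e_j^*(t)|=e^{-\chi_jt+o(|t|)}\qquad\text{as }t\to\pm\infty .
$$

## References

1. D. Eroglu, J. Lamb, T. Pereira, *Synchronization of Chaos*, arXiv:1703.08296 (2017).
2. T. Pereira, J. Eldering, M. Rasmussen, A. Veneziani, Nonlinearity 27 (2014) 501; arXiv:1304.7679.
3. L. M. Pecora, T. L. Carroll, Phys. Rev. Lett. 80 (1998) 2109.
4. P. Ashwin, J. Buescu, I. Stewart, Nonlinearity 9 (1996) 703.
5. A. Pogromsky, H. Nijmeijer, IEEE Trans. Circuits Syst. I 48 (2001) 152.
6. V. N. Belykh, I. V. Belykh, M. Hasler, Physica D 195 (2004) 159.
7. S. Zhang, R. M. Jungers, L. Wang, *Region of synchronization estimation for complex networks via SOS programming*, arXiv:2504.20804.
8. T. Nishikawa, A. E. Motter, Phys. Rev. E 73 (2006) 065106.
9. L. Dieci, C. Elia, A. Pugliese, *On the optimal Laplacian Jordan structure for synchronizability*, arXiv:2608.07286.
10. R. J. Deissler, K. Kaneko, Phys. Lett. A 119 (1987) 397.
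11. L. Reichel, L. N. Trefethen, Linear Algebra Appl. 162–164 (1992) 153.
12. E. Grenier, Comm. Pure Appl. Math. 53 (2000) 1067.
13. E. B. Davies, B. Simon, M. Taylor, J. Funct. Anal. 78 (1988) 116.
14. V. A. Liskevich, M. A. Perelmuter, Proc. Amer. Math. Soc. 123 (1995) 1097.
15. M. Haase, P. C. Kunstmann, H. Vogt, *On the numerical range of generators of symmetric $L_\infty$-contractive semigroups*, arXiv:1603.08862.
16. P. Cattiaux, A. Guillin, C. Roberto, Electron. Commun. Probab. 15 (2010) 270.
17. F. W. Wilson, Trans. Amer. Math. Soc. 139 (1969) 413.
18. S. J. Schreiber, J. Differential Equations 148 (1998) 334.
19. R. Sturman, J. Stark, Nonlinearity 13 (2000) 113.
20. L. Arnold, *Random Dynamical Systems*, Springer (1998).
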